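# Deciding Uniform Interpolation in ELI: A Saturation Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform interpolant of an ontology is a finite ontology over a smaller vocabulary that has the same consequences in that vocabulary. Uniform interpolants need not exist. For the description logics EL and ALC their existence is known to be decidable, and their worst-case size is triply exponential. In this paper, we settle both questions for ELI, the basic Horn description logic with inverse roles. We show that existence is decidable and 2EXP-complete. We also show that the worst-case size of a smallest uniform interpolant is *fourfold* exponential, with matching upper and lower bounds. The size lower bound holds for a fixed vocabulary with a single role name. All results remain true in the presence of the bottom concept.

## 1 Introduction

An application often needs only a small part of the vocabulary of an ontology, and the owner of an ontology may wish to keep some of its symbols private. In both situations one wants to remove symbols without changing what the ontology says about the others. The result is called a *uniform interpolant*, and the operation is also known as *forgetting* (see [9] for a survey). Since the removed symbols may have been used recursively, the remaining consequences need not be finitely axiomatisable. This raises two questions for every ontology language. Can we decide whether a uniform interpolant exists? If it does, how large must it be?

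**Logics without inverse roles.** Lutz and Wolter [14] proved that existence is 2EXP-complete for ALC, and gave tight triply exponential size bounds. Lutz, Seylan and Wolter [12] proved that existence is EXP-complete for EL. Nikitina and Rudolph [15] showed that the worst-case size is triply exponential for EL too.

**Inverse roles.** Adding inverse roles to EL gives ELI, which underlies the expressive Horn description logics. Jung, Lutz, Martel and Schneider [10] proved that it is 2EXP-complete to decide whether two *given* ELI ontologies have the same consequences in a vocabulary. Fortin, Konev and Wolter [7] settled the existence of interpolants for a *single* ELI inclusion. The first result lets us verify a proposed uniform interpolant, but it does not tell us when to stop looking for one. To our knowledge, even the decidability of uniform interpolant existence has remained open for ELI.

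The obstacle is that an ELI concept can walk back along the edge it has just used. The conclusion of an inclusion can therefore fold into its premise, or into itself, and an infinite family of consequences may collapse to a finite one.

**Contributions.** We prove that uniform interpolant existence for ELI is 2EXP-complete. We prove that a uniform interpolant of fourfold exponential size can be computed whenever one exists, and that this size is sometimes necessary. Thus uniform interpolants in ELI can be exponentially larger than in either EL or ALC.

**Connection with existing techniques.** Approximating the consequences by those of bounded depth follows [12, 14]. Our rules (R1)–(R3) saturate the labels of a given tree and leave newly generated subtrees to a single-node test. This is a standard use of universal models (e.g. [10]), and Hague, Lin and Ong [8] use the same scheme for monotonic tree rewriting. Our rules lead to a boundedness question of the kind studied in [2, 3], which we solve directly because we need exact bounds. To do so, we measure distances by sparse changes of colour, an idea from [6, 11], and encode two-way derivations locally in the spirit of [16].

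For the lower bounds, detecting errors in a computation tree by a query goes back at least to [5]. Counting binary trees with freely labelled leaves is used in [13, 15]. The new ingredient is an infinite conclusion that folds into a premise exactly when the premise contains an error, and that also folds into a finite part of itself.

**Organisation.** Section 2 gives examples. Section 3 defines the problem and states the results. Section 4 introduces the saturation rules, from which Section 5 derives the upper bounds. Section 6 proves the lower bounds, and Section 7 concludes. Three routine proofs are placed in the appendix.

**Notes on complexity.** EXP and 2EXP denote deterministic exponential and doubly exponential time. We put $\exp_0(n)=n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. We use two standard results: entailment of an inclusion in ELI, with or without $\bot$, is in EXP [1], and 2EXP equals alternating exponential space [4].

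## 2 Uniform interpolation: a quick overview

Suppose that we want to forget $X$ in

$$\mathcal T_1=\{A\sqsubseteq X,\quad \exists r.X\sqsubseteq X,\quad B\sqcap X\sqsubseteq B'\}.$$

This ontology says that a $B$-element from which an $A$-element is reachable belongs to $B'$. Consider an $r$-path of length $j$ with $B$ at its start, $A$ at its end, and no other labels. It violates a consequence of $\mathcal T_1$. However, it satisfies all consequences of depth less than $j/2$, since their premises cannot see both ends. So there is no uniform interpolant. We use $\mathcal T_1$ as a running example.

Now replace $B'$ by $\exists r.\exists r^-.B$. The premises are as long as before, but the conclusion holds automatically at every $B$-element with an outgoing edge. The single inclusion $A\sqcap B\sqsubseteq\exists r.\top$ is a uniform interpolant.

Conclusions can be unbounded too. Forgetting $X$ in $\{A\sqsubseteq X,\ X\sqsubseteq\exists r.X\}$ is impossible, because an $A$-element must start paths of every length. In $\{A\sqsubseteq X,\ X\sqsubseteq\exists r.\exists r^-.X\}$, the infinite path folds onto its first edge, and $A\sqsubseteq\exists r.\top$ is a uniform interpolant.

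## 3 The uniform interpolation problem

### 3.1 The formal setting

A *role* $\rho$ is a role name $r$ or its inverse $r^-$. ELI *concepts* are given by

$$C::=\top\mid A\mid C\sqcap C\mid\exists\rho.C,$$

where $A$ is a concept name. The logic ELI$_\bot$ also allows $\bot$. An interpretation $\mathcal I$ assigns sets to concept names and binary relations to role names, and $C^{\mathcal I}$ is defined as usual. We call $v'$ a *$\rho$-neighbour* of $v$ if $(v,v')\in\rho^{\mathcal I}$.

An *inclusion* $C\sqsubseteq D$ holds in $\mathcal I$ if $C^{\mathcal I}\subseteq D^{\mathcal I}$. A *TBox* is a finite set of inclusions. *Depth* means nesting depth of $\exists$, and *size* means number of symbols.

A *signature* $\Sigma$ is a finite set of concept and role names. Let $\mathrm{Con}_\Sigma(\mathcal T)$ be the set of inclusions over $\Sigma$ entailed by $\mathcal T$. A *uniform $\Sigma$-interpolant* of $\mathcal T$ is a TBox $\mathcal T'$ over $\Sigma$ with $\mathrm{Con}_\Sigma(\mathcal T')=\mathrm{Con}_\Sigma(\mathcal T)$. Equivalently, it is a finite subset of $\mathrm{Con}_\Sigma(\mathcal T)$ that entails the whole set.

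If $\mathcal T$ does not use $\bot$, then every $\bot$-free concept is satisfiable in a model of $\mathcal T$. A consequence that mentions $\bot$ then has $\bot$ on its left and is a tautology. So for ELI TBoxes it does not matter in which of the two logics the definition is read.

### 3.2 Notations for trees

A *tree* is an interpretation of $\Sigma$ whose domain is a finitely branching, possibly infinite, rooted tree. Each child is a $\rho$-neighbour of its parent for exactly one role $\rho$, and there are no other edges. The *level* of a node is its distance from the root.

A $\bot$-free concept $C$ corresponds to a finite tree $\mathcal I_C$, and we identify concepts with isomorphic trees. We have $v\in C^{\mathcal I}$ iff some homomorphism $\mathcal I_C\to\mathcal I$ maps the root to $v$. In particular, homomorphisms preserve concepts.

**Fact.** If a TBox over $\Sigma$ does not entail an inclusion over $\Sigma$, then some tree satisfies the TBox and violates the inclusion at its root.

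To see this, unravel a countermodel, creating one child for each existential subconcept of the TBox or the inclusion that holds at the current element.

### 3.3 Summary of technical results

Both theorems hold for ELI and for ELI$_\bot$.

**Theorem 1.** *Given $\mathcal T$ and $\Sigma$, deciding whether $\mathcal T$ has a uniform $\Sigma$-interpolant is 2EXP-complete.*

**Theorem 2.**

*(i) If an input $(\mathcal T,\Sigma)$ of size $n$ has a uniform interpolant, then it has one of size $\exp_4(O(n))$, which can be computed in time $\exp_4(O(n))$.*

*(ii) There are a fixed signature $\Sigma$ with one role name and ELI TBoxes $\mathcal S_n$ of size $O(n)$, for $n\ge1$, such that $\mathcal S_n$ has a uniform $\Sigma$-interpolant and every such interpolant has size at least $\exp_4(n)$.*

**Remark.** Every Horn-ALCI TBox can be converted into an ELI$_\bot$ TBox with fresh concept names and the same consequences over the old names [10, Section 2.1]. So we can also decide whether the ELI$_\bot$ consequences of a Horn-ALCI TBox over $\Sigma$ are finitely axiomatisable.

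## 4 A saturation approach

In this section we describe violations of $\mathrm{Con}:=\mathrm{Con}_\Sigma(\mathcal T)$ by monotone rules on trees.

### 4.1 Bounded approximations

By introducing names outside $\Sigma$, at linear cost, we may assume that all inclusions of $\mathcal T$ have one of the forms

$$\top\sqsubseteq A,\qquad A\sqcap A'\sqsubseteq B,\qquad A\sqsubseteq\exists\rho.B,\qquad\exists\rho.A\sqsubseteq B.$$

**Convention.** In Sections 4 and 5 we treat $\bot$ as a concept name in $\Sigma$ that is empty in all interpretations. We add to $\mathcal T$ the tautology $\exists\rho.\bot\sqsubseteq\bot$ for each role $\rho$ over $\Sigma$. We write $n$ for the size of the resulting input and $\mathcal N$ for its set of concept names. A subset of $\mathcal N$ is identified with its conjunction.

A *type* is a set $t\subseteq\mathcal N$ that contains every $A\in\mathcal N$ with $\mathcal T\models t\sqsubseteq A$. Let $p\le2^n$ be the number of types. Write $t\to_\rho t'$ if $\mathcal T\models t\sqsubseteq\exists\rho.t'$. The types and these relations can be computed in exponential time. Define concepts over $\Sigma$ by

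$$U_t^0=\top,\qquad U_t^{k+1}=(t\cap\Sigma)\sqcap\mathop{\sqcap}_{\rho\text{ over }\Sigma,\ t\to_\rho t'}\exists\rho.U_{t'}^k.$$

Then $\mathcal T\models t\sqsubseteq U_t^k$, and $U_t^{k+1}$ implies $U_t^k$.

Let $\Gamma_{\ell,k}$ consist of all inclusions $C\sqsubseteq U_t^k$ such that $\mathcal T\models C\sqsubseteq t$, where $C$ is a $\bot$-free concept over $\Sigma$ of depth at most $\ell$ whose tree has at most $n$ children per node. This is a finite subset of $\mathrm{Con}$, and it becomes stronger as $\ell$ and $k$ grow. We keep the two parameters separate because they will differ by an exponential.

### 4.2 The rules

Let $P=\mathcal N\cup\{\bar t: t\text{ a type}\}\cup\{\mathsf{clash}\}$. A *fact* in a tree $\mathcal I$ is a symbol of $P$ placed at a node. Informally, $A$ means that $\mathcal T$ forces $A$ at the node, and $\bar t$ means that some $U_t^k$ fails there. The following rules derive a fact at a node $v$.

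- **(R1)** If $A\in\Sigma$ and $v\in A^{\mathcal I}$, derive $A$.
- **(R2)** If $s\subseteq\mathcal N$, $\mathcal T\models s\sqsubseteq B$, and all members of $s$ are at $v$, derive $B$.
- **(R3)** If $\exists\rho.A\sqsubseteq B$ is in $\mathcal T$ and $A$ is at some $\rho$-neighbour of $v$, derive $B$.
- **(R4)** If $A\in t\cap\Sigma$ and $v\notin A^{\mathcal I}$, derive $\bar t$.
- **(R5)** If $\rho$ is over $\Sigma$, $t\to_\rho s$, and $\bar s$ is at every $\rho$-neighbour of $v$, derive $\bar t$.
- **(R6)** If $\bar t$ and all members of $t$ are at $v$, derive $\mathsf{clash}$.

A *derivation* is a finite sequence of distinct facts, each following by a rule from earlier ones. A *labelling* assigns a subset of $P$ to each node. It is *closed at $v$* if no rule adds anything at $v$.

**Lemma 1.** *Let $C$ be a $\bot$-free concept over $\Sigma$.*

*(a) For $A\in\mathcal N$, we have $\mathcal T\models C\sqsubseteq A$ iff (R1)–(R3) derive $A$ at the root of $\mathcal I_C$.*

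*(b) If $C$ has depth at most $\ell$ and $\mathcal T\models C\sqsubseteq t$, then $\Gamma_{\ell,k}\models C\sqsubseteq U_t^k$.*

*(c) If $C\sqsubseteq D$ is in $\mathrm{Con}$ and both sides have depth at most $k$, then $\Gamma_{2k,k+1}\models C\sqsubseteq D$.*

The proof is the usual universal model argument; see Appendix A. By (c), a uniform interpolant exists iff $\Gamma_{k,k}\models\mathrm{Con}$ for some $k$.

### 4.3 Locality

The next two lemmas relate violations of bounded depth to clashes derived in a bounded region.

**Lemma 2.** *Let $\lambda$ be a labelling of a tree $\mathcal I$ that is closed at all nodes within distance $k$ of $v$. If $v$ violates an inclusion of $\Gamma_{k,k}$, then $\mathsf{clash}\in\lambda(v)$.*

*Proof.* Let the inclusion be $C\sqsubseteq U_t^k$, and let $g:\mathcal I_C\to\mathcal I$ be a homomorphism mapping the root to $v$. Its image lies within distance $k$ of $v$. By induction on derivations, every name derived at a node $x$ of $\mathcal I_C$ belongs to $\lambda(g(x))$. So $t\subseteq\lambda(v)$ by Lemma 1(a).

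An induction on $j\le k$, using (R4) and (R5), shows that $\bar s\in\lambda(u)$ whenever $u$ is within distance $k-j$ of $v$ and fails $U_s^j$. Hence $\bar t\in\lambda(v)$, and (R6) applies. ∎

**Lemma 3.** *Let $K$ be a connected set of nodes of a tree $\mathcal I$ that meets at most $h$ levels. If some derivation of $\mathsf{clash}$ in $\mathcal I$ has all its facts in $K$, then $\mathcal I\not\models\Gamma_{2h,(2p)^h}$.*

*Proof.* Suppose that (R6) is applied at $v$ with type $t$. The set $K$ is finite. Rooted at $v$, it is the tree of a concept $C$ of depth at most $2h$ that holds at $v$. The members of $t$ are derived inside $K$ by (R1)–(R3), so $\mathcal T\models C\sqsubseteq t$. By Lemma 1(b), it remains to show that $v$ fails $U_t^d$ for some $d\le(2p)^h$.

Apply (R4) and (R5) at the nodes of $K$ in parallel rounds, with (R5) still referring to all neighbours in $\mathcal I$. The *rank* of a fact is the first round in which it appears. By induction, if $\bar s$ has rank $j$ at $u$, then $u$ fails $U_s^j$. Let $d$ be the rank of $\bar t$ at $v$.

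A fact of rank $j>1$ has a premise of rank $j-1$ at a neighbouring node. This gives a walk with $d$ positions in $K$. Its facts have distinct ranks, so it visits each node at most $p$ times.

Let $a_j$ count the positions of the walk that are $j$ levels below its highest node. That node is unique, so $a_0\le p$. Every visited node is first entered from its parent, unless it is $v$ or an ancestor of $v$. There is at most one such exception per level, so $a_{j+1}\le p(a_j+1)$. Therefore $a_j\le p(2p)^j$, and

$$d\le\sum_{j<h}p(2p)^j\le(2p)^h.\qquad∎$$

## 5 The algorithm

### 5.1 Roadmap

A uniform interpolant fails to exist when there are trees that contain a clash, but in which every clash needs an arbitrarily large region. We proceed in three steps.

- We express "needs a large region" by colouring the tree with three colours and requiring every derivation of a clash to meet all three (Section 5.2).
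- We describe such coloured trees by local conditions on doubly exponentially many profiles (Section 5.3).
- We show that sufficiently thick layers of colour can be made arbitrarily thick (Section 5.4).

### 5.2 Interpolants → witnesses

A *witness* is a tree together with the following data.

- **(W1)** A colouring of the nodes by $\mathbb Z_3$ in which each child of a node of colour $i$ has colour $i$ or $i+1$. In the second case the child is a *border*.
- **(W2)** Labellings $\lambda_0,\lambda_1,\lambda_2$, none of which uses $\mathsf{clash}$, such that $\lambda_i$ is closed at all nodes whose colour is not $i$.
- **(W3)** A derivation of $\mathsf{clash}$ at the root.

A witness is *$k$-sparse* if any two borders on a common branch are more than $k$ apart. It is *$m$-layered* if every node on level $j$ has colour $\lfloor j/m\rfloor\bmod3$.

**Lemma 4.**

*(a) If there is a $2k$-sparse witness, then $\Gamma_{k,k}\not\models\mathrm{Con}$.*

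*(b) If $\Gamma_{4m,(2p)^{2m}}\not\models\mathrm{Con}$, then there is an $m$-layered witness.*

*Proof.* (a) Consider the ball of radius $k$ around a node $v$, and let $x$ be its highest node. Each node of the ball is at most $2k$ levels below $x$, so the path to it passes at most one border after $x$. The ball therefore misses some colour $i$. By Lemma 2, applied to $\lambda_i$, the node $v$ violates no inclusion of $\Gamma_{k,k}$. So the tree satisfies $\Gamma_{k,k}$.

The derivation in (W3) lies within finitely many levels from the root. Hence the tree violates $\mathrm{Con}$ by Lemma 3.

(b) By Lemma 1(c) and the Fact, some tree $\mathcal I$ satisfies $\Gamma_{4m,(2p)^{2m}}$ while its root violates an inclusion of some $\Gamma_{k,k}$. Each rule application has finitely many premises, so the derivable facts form a labelling that is closed everywhere. Lemma 2 now gives (W3).

Give $\mathcal I$ the $m$-layered colouring. Let $\lambda_i$ consist of the facts having a derivation that avoids all nodes of colour $i$. It is closed at all nodes of the other colours. Premises lie at the same node as the conclusion or at its neighbours, so such a derivation can be confined to one connected component of the nodes not coloured $i$. A component meets at most $2m$ levels. By Lemma 3, $\lambda_i$ does not use $\mathsf{clash}$. ∎

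**Running example.** For $\mathcal T_1$, take the path of Section 2, long enough to contain three layers. The rules propagate $X$ from its end to its root and derive $B'$ there. Since the root is not labelled $B'$, rules (R4) and (R6) give a clash. If any one colour is avoided, then $X$ does not reach the root and no clash arises. So there is an $m$-layered witness for every $m$.

### 5.3 Witnesses → profiles

Take a witness and delete from its derivation all facts on which the clash at the root does not depend. Let $\mu(v)\subseteq P$ be the set of remaining symbols at $v$, and call $v$ *active* if $\mu(v)\ne\emptyset$. The active nodes form a finite connected set containing the root.

The *record* of a node consists of its concept names, its colour, and its values of $\lambda_0,\lambda_1,\lambda_2,\mu$. The *profile* of a non-root node consists of:

- its record and the record of its parent;
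- the role linking the parent to it;
- the order in which the facts at these two nodes occur in the derivation.

A *root profile* consists of a record with $\mathsf{clash}\in\mu$ and a linear order on $\mu$. Let $M$ be the number of all possible profiles of both kinds. Since $|P|\le n+2^n+1$, we have $M=\exp_2(O(n))$. A profile shows whether its node is active and whether it is a border.

A set $S$ of non-root profiles *fits* a profile $\pi$ if the following hold at a node with profile $\pi$ whose children have exactly the profiles in $S$.

- **(L1)** The children's profiles agree with $\pi$ on the record of the node and on the order of its facts.
- **(L2)** The colours of the children obey (W1), and (W2) holds at the node.
- **(L3)** Each fact of $\mu$ at the node follows by a rule from facts of $\mu$ that precede it. For a premise at a child, we use the order in that child's profile. For other premises, we use the order in $\pi$.
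- **(L4)** If the node is inactive, then so are its children.

These conditions do not depend on how many children share a profile.

**Lemma 5.**

*(a) The profiles of a witness form a finitely branching tree that has a root profile at its root, fits at every node, and has finitely many active nodes. Conversely, every such tree of profiles yields a witness with the same colouring.*

*(b) If $S$ fits $\pi$, then so does a subset of $S$ of size at most $6np+n$.*

*Proof.* (a) The first claim holds by construction. For the converse, only (W3) needs an argument. Two finite linear orders that agree on their common elements have a common linear extension. Process the active nodes from the root downwards. By (L1), the order stored at a new node agrees with the order built so far on the parent's facts, which are their only common elements. We obtain one linear order extending all stored orders. By (L3), it is a derivation.

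(b) Deleting children can only destroy closure under (R5), or a use of (R3) in (L3). For each colour $i$, role $\rho$ and type $s$, keep one $\rho$-child with $\bar s\notin\lambda_i$, if there is one. This keeps at most $3\cdot2n\cdot p$ children. Keep also one child for each name in $\mu$ that is justified by (R3) from a child. ∎

### 5.4 Stretching the layers

From now on, fix $m=M+1$.

**Lemma 6.** *If there is an $m$-layered witness, then there is a $k$-sparse witness for every $k$.*

*Proof.* View the given witness as a tree of profiles. Let $x$ be a border, and let $B_x$ be the set of profiles of its descendants $m$ levels below it. These descendants are the next borders.

A *$j$-block* for $x$ is a finitely branching tree of non-root profiles with finitely many active nodes such that:

- every border in it is a leaf, has level at least $j$, and has a profile in $B_x$;
- at every other node, the children's profiles fit.

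Let $\Pi_j$ be the set of profiles at the tops of $j$-blocks. Then $\Pi_0\supseteq\Pi_1\supseteq\cdots$. Moreover, $\Pi_{j+1}$ consists precisely of the non-root, non-border profiles that are fitted by a subset of $\Pi_j$. So $\Pi_j$ determines $\Pi_{j+1}$, and the sequence is constant from $j=M$ on.

Cutting the original witness at the next borders shows that the profile of every child of $x$ is in $\Pi_{m-1}=\Pi_M$. It is therefore in $\Pi_k$. Choose a $k$-block for each child of $x$.

We build the new tree from the top. Keep the original tree down to its first borders. Below such a border $x$, attach the chosen blocks. Each border leaf of these blocks has the profile of some original border $y$ that lies $m$ levels below $x$. Continue below that leaf with the blocks chosen for $y$, and so on. The resulting tree fits everywhere, and consecutive borders are more than $k$ apart.

It remains to show that the tree built below a copy of $x$ has finitely many active nodes. We use induction on the number of active nodes in the original subtree at $x$. If $x$ is inactive, there are none, by (L4). Otherwise the chosen blocks contain finitely many active nodes. Each of their active border leaves stands for a border $y$ whose original subtree has fewer active nodes, so the induction hypothesis applies to it. Lemma 5(a) completes the proof. ∎

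### 5.5 The upper bounds

Put $\Gamma^*=\Gamma_{4m,(2p)^{2m}}$.

**Proposition 1.** *The following are equivalent:*

1. *$\mathcal T$ has no uniform $\Sigma$-interpolant.*
2. *$\Gamma^*$ is not a uniform $\Sigma$-interpolant of $\mathcal T$.*
3. *There is an $m$-layered witness.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by Lemma 4(b). If (3) holds, then Lemmas 6 and 4(a) show that no $\Gamma_{k,k}$ entails $\mathrm{Con}$. This gives (1) by Lemma 1(c). ∎

**Deciding existence.** Consider pairs $(\pi,d)$ where $0\le d<3m$ and $\pi$ has colour $\lfloor d/m\rfloor$. A set $\Theta$ of pairs *supports* $(\pi,d)$ if some $S$ fitting $\pi$ satisfies $S\times\{(d+1)\bmod3m\}\subseteq\Theta$. The algorithm is as follows.

1. Let $\Theta$ be the set of all inactive pairs. Delete unsupported pairs until none remain.
2. Add active pairs supported by $\Theta$ until no more can be added.
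3. Report that no uniform interpolant exists iff $(\pi,0)\in\Theta$ for some root profile $\pi$.

In an $m$-layered witness, pair each profile with its level modulo $3m$. The inactive pairs support each other by (L4), so they survive Step 1. The pairs of the finitely many active nodes are added in Step 2, from the bottom up.

Conversely, unfolding the supporting sets from $(\pi,0)$ gives an $m$-layered tree of profiles that fits everywhere. An active pair is supported by inactive pairs and by active pairs added earlier, so the tree has finitely many active nodes. By Lemma 5(a) and Proposition 1, the algorithm is correct.

There are at most $3mM$ pairs. By Lemma 5(b), a test for support needs to inspect at most $(M+1)^{6np+n}$ sets. The running time is thus doubly exponential, which proves the upper bound in Theorem 1.

**Computing the interpolant.** The left-hand sides of $\Gamma^*$ have at most $(n+1)^{4m}=\exp_3(O(n))$ nodes. So there are at most $\exp_4(O(n))$ of them, and each can be tested using Lemma 1(a). The right-hand sides have depth $(2p)^{2m}=\exp_3(O(n))$ and at most $2np$ children per node. So each has size $\exp_4(O(n))$. Together with Proposition 1, this proves Theorem 2(i).

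## 6 The lower bounds

Both lower bounds come from one construction, which makes a uniform interpolant account for every accepting run of a machine.

### 6.1 Ring machines: a preliminary

A *ring machine* is an alternating machine that reads, at each step, the letter it wrote $N$ steps earlier. It consists of a finite set of states with an initial state $q_0$, a finite alphabet $\Lambda$ with a blank letter $\square$, a set $\Delta$ of transitions, and a number $N\ge1$ written in binary. A transition $\delta=(q,a,b,q')$ *leaves* $q$, and we put $\mathrm{rd}\,\delta=a$, $\mathrm{wr}\,\delta=b$ and $\mathrm{tg}\,\delta=q'$.

Each state is of one of three kinds, which determines its *moves*.

- An accepting state has no leaving transitions, and its only move is $\emptyset$.
- The moves of an existential state $q$ are the sets $\{\delta\}$ with $\delta$ leaving $q$.
- The moves of a universal state $q$ are the nonempty sets $\{\delta\text{ leaving }q:\mathrm{rd}\,\delta=a\}$, for $a\in\Lambda$.

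Note that no move of a state properly contains another.

A *path* is a sequence $\delta_1\cdots\delta_j$ of consecutive transitions starting in $q_0$. Its $i$th step is *faulty* if $\mathrm{rd}\,\delta_i\ne\mathrm{wr}\,\delta_{i-N}$, where the right-hand side means $\square$ for $i\le N$.

A *candidate from $q$* is a finite unordered tree of states with root $q$. The edges below each node are labelled bijectively by a move of its state, and an edge labelled $\delta$ leads to state $\mathrm{tg}\,\delta$. A *run* is a candidate from $q_0$ with no faulty step on any branch.

**Proposition 2.** *Deciding whether a ring machine has a run is 2EXP-hard, even for machines that have either no run or infinitely many.*

The proof is a standard simulation; see Appendix B. The main statement of this section is the following.

**Proposition 3.** *From a ring machine we can compute in polynomial time an ELI TBox $\mathcal T$ and a signature $\Sigma$ with one role name such that:*

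*(a) The size of every uniform $\Sigma$-interpolant is at least the number of runs.*

*(b) If there is no run, then a uniform $\Sigma$-interpolant exists.*

*(c) If, for some $k\ge1$, every path of length $k$ has a faulty step, then a uniform $\Sigma$-interpolant exists.*

*If only $N$ varies, then $\Sigma$ is fixed and $\mathcal T$ has size $O(\log 2N)$.*

### 6.2 The construction

**High-level idea.** The premises generated by $\mathcal T$ describe all candidates, faulty or not. They share one infinite conclusion, which tries every transition at every step. After each transition the conclusion issues a *challenge*: look $N$ machine steps back and find a fault. The genuine nodes of a premise answer all challenges trivially, but they eventually run out of successors. Next to each genuine node is a *door*, behind which every concept holds. A door answers the challenge only if there really is a fault.

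The conclusion contains doors too. If all long paths are faulty, it can therefore fold into a finite part of itself.

**The signature.** The signature $\Sigma$ consists of the role name $r$ and the concept names $\mathsf{Init},Z,W,H$, $L_\delta$ for $\delta\in\Delta$, and $F_a$ for $a\in\Lambda$. Read $F_a$ as "the letter written here is not $a$". We use these abbreviations:

$$\begin{aligned}
O_b&=\mathop{\sqcap}_{a\ne b}F_a,\\
\mathsf{Lab}_\delta&=H\sqcap L_\delta\sqcap O_{\mathrm{wr}\,\delta},\\
\mathsf{Door}&=H\sqcap\mathop{\sqcap}_{\delta}L_\delta\sqcap\mathop{\sqcap}_aF_a\sqcap\exists r.Z,\\
\mathsf{Esc}_\delta&=H\sqcap\mathop{\sqcap}_{\delta'\ne\delta}L_{\delta'}\sqcap\mathop{\sqcap}_aF_a\sqcap\exists r.Z\sqcap\exists r^-.Z,\\
\mathsf{Abs}&=\exists r^-.\exists r^-.Z,\\
\mathsf{Step}_\delta(C)&=\exists r.\big(H\sqcap\exists r.\mathsf{Door}\sqcap\exists r.\mathsf{Esc}_\delta\sqcap\exists r.(\mathsf{Lab}_\delta\sqcap\mathsf{Abs}\sqcap C)\big).
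\end{aligned}$$

The challenge is $\mathsf{Ch}_a=\exists r^-.D_a^{2N-1}$, where $D_a^0=F_a$ and $D_a^{j+1}=\exists r^-.(H\sqcap D_a^j)$. It asks for $2N$ backward steps ending in $F_a$, where every step except the first arrives in $H$.

**A counter.** The concept $\mathsf{Ch}_a$ is exponentially long, so we generate it with a binary counter over names outside $\Sigma$. Let $c$ be the number of bits of $2N-1$. The name $B_i^x$ says that bit $i$ equals $x$. The name $G_i^1$ says that all bits below $i$ are zero, and $G_i^0$ says that they are not. For $a\in\Lambda$, $0\le i<c$ and $g,x\in\{0,1\}$, we include

$$\begin{gathered}
\mathsf{Cnt}_a\sqsubseteq G_0^1,\qquad G_i^g\sqcap B_i^x\sqsubseteq G_{i+1}^{g(1-x)},\qquad\exists r.(G_i^g\sqcap B_i^x)\sqsubseteq B_i^{x\oplus g},\\
\mathsf{Cnt}_a\sqcap G_c^0\sqsubseteq\exists r^-.(H\sqcap\mathsf{Cnt}_a),\qquad\mathsf{Cnt}_a\sqcap G_c^1\sqsubseteq F_a.
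\end{gathered}$$

Let $K_a=\exists r^-.(\mathsf{Cnt}_a\sqcap\mathop{\sqcap}_iB_i^{x_i})$, where the $x_i$ are the bits of $2N-1$. Each further backward step decrements the counter, so these inclusions entail $K_a\sqsubseteq\mathsf{Ch}_a$.

**The TBox.** Besides the counter, $\mathcal T$ contains the following inclusions, where $R_q$ and $X_q$ are names outside $\Sigma$.

- **(T1)** $Z\sqsubseteq\mathop{\sqcap}_{A\in\Sigma}A\sqcap\exists r.Z\sqcap\exists r^-.Z$, where $A$ ranges over concept names.
- **(T2)** $W\sqsubseteq H\sqcap O_\square\sqcap\exists r^-.W$.
- **(T3)** $\mathop{\sqcap}_{\delta\in S}\mathsf{Step}_\delta(R_{\mathrm{tg}\,\delta})\sqsubseteq R_q$, for each state $q$ and each move $S$ of $q$.
- **(T4)** $\mathsf{Init}\sqcap W\sqcap R_{q_0}\sqsubseteq X_{q_0}$.
- **(T5)** For each state $q$,
$$X_q\sqsubseteq\exists r.\Big(H\sqcap\exists r.\mathsf{Door}\sqcap\mathop{\sqcap}_{\delta\text{ leaving }q}\exists r.(\mathsf{Lab}_\delta\sqcap K_{\mathrm{rd}\,\delta}\sqcap X_{\mathrm{tg}\,\delta})\Big).$$

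Let $\mathcal T_0$ consist of (T1) and (T2). It is a TBox over $\Sigma$.

For a candidate $\theta$ with move $S$ at its root and subtrees $\theta_\delta$, put $C_\theta=\mathop{\sqcap}_{\delta\in S}\mathsf{Step}_\delta(C_{\theta_\delta})$. A *trigger* is an element satisfying $\mathsf{Init}\sqcap W\sqcap C_\theta$ for some candidate $\theta$ from $q_0$.

Let $\Phi_q$ be the right-hand side of (T5) with each $K_a$ replaced by $\mathsf{Ch}_a$. Put $V_q^0=\top$, and obtain $V_q^{k+1}$ from $\Phi_q$ by replacing each $X_{q'}$ with $V_{q'}^k$. Then, for every candidate $\theta$ from $q_0$ and every $k$,

$$\mathsf{Init}\sqcap W\sqcap C_\theta\sqsubseteq V_{q_0}^k\quad\text{belongs to }\mathrm{Con}_\Sigma(\mathcal T).\tag{1}$$

In an interpretation of $\Sigma$, let $(V_q^\infty)_q$ be the greatest family of sets solving the monotone equations $X_q=\Phi_q$.

**Lemma 7.** *If $\mathcal I\models\mathcal T_0$ and every trigger of $\mathcal I$ lies in $V_{q_0}^\infty$, then $\mathcal I\models\mathrm{Con}_\Sigma(\mathcal T)$.*

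The proof attaches counter paths to $\mathcal I$; see Appendix C.

### 6.3 Folding through doors

Fix a model of $\mathcal T_0$. Elements of $Z$ satisfy all ELI concepts over $\Sigma$. If every $X_q$ is interpreted as $Z$, then $X_q\subseteq\Phi_q$ for all $q$. So $Z\subseteq V_q^\infty$, and by the equations every element of $\exists r.Z$ is in $V_q^\infty$. Consequently, for all $q$, $a$ and $\delta$:

- $\mathsf{Door}$ implies $\mathsf{Lab}_\delta$ and $V_q^\infty$;
- $\mathsf{Esc}_\delta$ implies $\mathsf{Ch}_a$, $V_q^\infty$, and $\mathsf{Lab}_{\delta'}$ for all $\delta'\ne\delta$;
- $\mathsf{Abs}$ implies $\mathsf{Ch}_a$.

Say that an element *serves* $\delta$ if it has an $r$-successor that lies in $\mathsf{Lab}_\delta$, $\mathsf{Ch}_{\mathrm{rd}\,\delta}$ and $V_{\mathrm{tg}\,\delta}^\infty$. Thus $v\in V_q^\infty$ iff some $r$-successor of $v$ in $H\sqcap\exists r.\mathsf{Door}$ serves all transitions leaving $q$.

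A *trail* for a path $\delta_1\cdots\delta_j$ is an $r$-path $v_0,u_1,v_1,\ldots,u_j,v_j$ with $v_0\in W$, and with $u_i\in H$ and $v_i\in\mathsf{Lab}_{\delta_i}$ for $i\ge1$.

**Lemma 8.** *Suppose that a trail for $\delta_1\cdots\delta_j$ ends in $v_j$, and that the last step of the path $\delta_1\cdots\delta_j\delta$ is faulty. Then every $r$-successor $u$ of $v_j$ in $\exists r.\mathsf{Door}$ serves $\delta$.*

*Proof.* Let $d$ be a successor of $u$ in $\mathsf{Door}$. It suffices to show that $d$ satisfies $\mathsf{Ch}_{\mathrm{rd}\,\delta}$. Walk backwards from $d$ through $u,v_j,u_j,\ldots,v_0$, and continue inside $W$ using (T2). All elements after $u$ are in $H$. After $2N$ steps we reach $v_{j+1-N}$ if $j+1>N$, and an element of $W$ otherwise. This element satisfies $O_b$, where $b$ is $\mathrm{wr}\,\delta_{j+1-N}$ or $\square$, respectively. Since the step is faulty, $b\ne\mathrm{rd}\,\delta$. So the element is in $F_{\mathrm{rd}\,\delta}$. ∎

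**Lemma 9.**

*(a) If a candidate $\theta$ from $q_0$ is not a run, then every element of $W\sqcap C_\theta$ is in $V_{q_0}^\infty$.*

*(b) If every path of length $k\ge1$ has a faulty step, then every element of $W\sqcap V_{q_0}^k$ is in $V_{q_0}^\infty$.*

*Proof.* (a) Choose a path $\delta_1\cdots\delta_{j+1}$ in $\theta$ whose last step is faulty, and let $q_i$ be its state after $i$ steps. The concept $C_\theta$ supplies a trail for it in which $u_i$ satisfies $\exists r.\mathsf{Door}\sqcap\exists r.\mathsf{Esc}_{\delta_i}$ and $v_i$ satisfies $\mathsf{Abs}$, for $i\ge1$.

We show that $v_i\in V_{q_i}^\infty$ for $i=j,\ldots,0$. The element $u_{i+1}$ serves every $\delta\ne\delta_{i+1}$ through its successor in $\mathsf{Esc}_{\delta_{i+1}}$. If $i=j$, it serves $\delta_{i+1}$ by Lemma 8. If $i<j$, it serves $\delta_{i+1}$ through $v_{i+1}$, by induction.

(b) We prove the following by downward induction on $j<k$: if a fault-free path of length $j$ ends in state $q$, and a trail for it ends in an element $v$ of $V_q^{k-j}$, then $v\in V_q^\infty$. The case $j=0$ is the claim.

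Let $u$ be the successor of $v$ supplied by $V_q^{k-j}$. It satisfies $H\sqcap\exists r.\mathsf{Door}$. Let $\delta$ leave $q$. If appending $\delta$ creates a fault, then $u$ serves $\delta$ by Lemma 8. Otherwise $j+1<k$, and $u$ has a successor in $\mathsf{Lab}_\delta\sqcap\mathsf{Ch}_{\mathrm{rd}\,\delta}\sqcap V_{\mathrm{tg}\,\delta}^{k-j-1}$. This successor extends the trail, so it is in $V_{\mathrm{tg}\,\delta}^\infty$ by induction. Again $u$ serves $\delta$. ∎

*Proof of Proposition 3(b) and (c).* If there is no run, then $\mathcal T_0$ is a uniform interpolant by Lemmas 9(a) and 7.

Under the assumption of (c), all runs have height less than $k$, so there are finitely many. Add to $\mathcal T_0$ the inclusion (1) for this $k$ and each run $\theta$. In a model of the resulting TBox, all triggers are in $V_{q_0}^\infty$ by Lemma 9. So this TBox is a uniform interpolant by Lemma 7. ∎

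### 6.4 Counting runs

For a run $\theta$ we define an interpretation $\mathcal M_\theta$. Its elements are the nodes of $\theta$, three elements $z,w,o$, and three elements $u_e,d_e,s_e$ for each edge $e$ of $\theta$. It has the $r$-edges

$$z\to z,\quad z\to o,\quad w\to w,\quad w\to z,\quad w\to\text{root},$$

and, for each edge $e$ from $x$ to $y$,

$$x\to u_e,\quad u_e\to y,\quad u_e\to d_e,\quad u_e\to s_e,\quad d_e\to z,\quad s_e\to z,\quad z\to s_e,\quad o\to y.$$

The concept names are assigned as follows, where $\delta$ is the label of $e$.

| Element | Concept names |
|---|---|
| $z$ | all names in $\Sigma$ |
| $w$ | $W$, $H$, and those of $O_\square$ |
| root | $\mathsf{Init}$, $W$, $H$, and those of $O_\square$ |
| $o$ | none |
| $u_e$ | $H$ |
| $y$ | those of $\mathsf{Lab}_\delta$ |
| $d_e$ | $H$, all $F_a$, all $L_{\delta'}$ |
| $s_e$ | $H$, all $F_a$, all $L_{\delta'}$ with $\delta'\ne\delta$ |

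By inspection, $\mathcal M_\theta\models\mathcal T_0$, and the root satisfies $\mathsf{Init}\sqcap W\sqcap C_\theta$.

**Lemma 10.**

*(a) $\mathcal M_\theta\not\models\mathrm{Con}_\Sigma(\mathcal T)$.*

*(b) If $\theta'$ is a candidate from $q_0$ and the root of $\mathcal M_\theta$ satisfies $C_{\theta'}$, then $\theta'=\theta$.*

*Proof.* (a) First, if $e$ is labelled $\delta$, then $d_e$ fails $\mathsf{Ch}_{\mathrm{rd}\,\delta}$. Indeed, its only predecessor is $u_e$. From there, a backward path inside $H$ must follow the branch to the root and then stay at $w$, because $o\notin H$. After $2N$ steps it reaches an element whose $F$-names are exactly those of $O_b$, where $b$ is the letter written $N$ steps before $e$, or $\square$. Since $\theta$ is a run, $b=\mathrm{rd}\,\delta$. So this element is not in $F_{\mathrm{rd}\,\delta}$.

Next, we show by induction that a node $x$ of $\theta$ with state $q$ fails $V_q^k$ whenever $k$ exceeds the height of its subtree. Every successor of $x$ is some $u_e$, where $e$ leads to a node $y$ and is labelled by a transition $\delta$ leaving $q$. No successor of $u_e$ satisfies $\mathsf{Lab}_\delta\sqcap\mathsf{Ch}_{\mathrm{rd}\,\delta}\sqcap V_{\mathrm{tg}\,\delta}^{k-1}$: the element $s_e$ fails the first conjunct, $d_e$ fails the second, and $y$ fails the third by induction. So $x$ fails $V_q^k$. Hence the root violates (1) for large $k$.

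(b) Suppose that a node $x$ of $\theta$ with state $q$ satisfies $C_{\theta'}$ for a candidate $\theta'$ from $q$. We show by induction that $\theta'$ is the subtree at $x$.

Let $\delta$ belong to the move at the root of $\theta'$, and let $u_e$ witness $\mathsf{Step}_\delta(C_{\theta'_\delta})$, where $e$ leads to $y$. Only $s_e$ among the successors of $u_e$ has a predecessor in $Z$. So $s_e$ satisfies $\mathsf{Esc}_\delta$, which forces $e$ to be labelled $\delta$. Now $s_e$ fails $L_\delta$ and $d_e$ fails $\mathsf{Abs}$, so $y$ satisfies $C_{\theta'_\delta}$. By induction, $\theta'_\delta$ is the subtree at $y$. Finally, the move at the root of $\theta'$ is contained in the move at $x$, so the two moves are equal. ∎

One inclusion may exclude $\mathcal M_\theta$ for several runs $\theta$. The next lemma shows that its premise then needs a node for each of them.

**Lemma 11.** *Let $C\sqsubseteq D$ be an ELI inclusion in $\mathrm{Con}_\Sigma(\mathcal T)$. The number of runs $\theta$ with $\mathcal M_\theta\not\models C\sqsubseteq D$ is at most the number of nodes of $\mathcal I_C$.*

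*Proof.* Let $Y_0$ be the set of nodes of $\mathcal I_C$ labelled $Z$. For a set of nodes $Y\supseteq Y_0$, extend $\mathcal I_C$ to an interpretation $\mathcal J_Y$ as follows.

1. Add elements $z$ and $w$, and give $w$ the name $W$.
2. Give each element of $Y\cup\{z\}$ all names in $\Sigma$, and $r$-edges to and from $z$.
3. Give each element of $W$ the names of $H\sqcap O_\square$, and an $r$-edge from $w$.

Then $\mathcal J_Y\models\mathcal T_0$. Moreover, every homomorphism $g:\mathcal I_C\to\mathcal M_\theta$ with $g(Y)\subseteq\{z\}$ extends to $\mathcal J_Y$ by $z\mapsto z$ and $w\mapsto w$.

We now enlarge $Y_0$ without reference to any run. As long as $\mathcal J_{Y_i}$ has a trigger outside $Z$, choose one such trigger $x_i$ and a candidate $\theta_i$ witnessing it. Since $w\notin\mathsf{Init}$, the element $x_i$ is a node of $\mathcal I_C$. Put $Y_{i+1}=Y_i\cup\{x_i\}$. The process stops at some $Y_j$, where $j$ is at most the number of nodes of $\mathcal I_C$.

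All triggers of $\mathcal J_{Y_j}$ are in $Z$, and hence in $V_{q_0}^\infty$. By Lemma 7, $\mathcal J_{Y_j}$ satisfies $C\sqsubseteq D$. So the root of $\mathcal I_C$ satisfies $D$ in $\mathcal J_{Y_j}$.

Suppose that $\mathcal M_\theta$ violates $C\sqsubseteq D$, and let $g:\mathcal I_C\to\mathcal M_\theta$ be a homomorphism mapping the root outside $D$. Then $g$ cannot extend to $\mathcal J_{Y_j}$. Since $g(Y_0)\subseteq\{z\}$, there is a least $i<j$ with $g(x_i)\ne z$. The map $g$ extends to $\mathcal J_{Y_i}$, so $g(x_i)$ satisfies $\mathsf{Init}\sqcap C_{\theta_i}$. The only element of $\mathsf{Init}$ other than $z$ is the root of $\theta$. Hence $\theta=\theta_i$ by Lemma 10(b), and $\theta$ is one of $\theta_0,\ldots,\theta_{j-1}$. ∎

*Proof of Proposition 3(a).* By Lemma 10(a), every $\mathcal M_\theta$ violates some inclusion of the uniform interpolant. Summing Lemma 11 over its inclusions gives the claim. ∎

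### 6.5 Completing the proofs

*Proof of the lower bound in Theorem 1.* Apply Proposition 3 to a machine as in Proposition 2. If the machine has no run, then a uniform interpolant exists. If it has infinitely many, then none exists. Since 2EXP is closed under complement, the problem is 2EXP-hard. ∎

*Proof of Theorem 2(ii).* Let $N=2^n$ and $\Lambda=\{\square,1,\#\}$. Start with the following transitions.

| State | Reads | Writes | Next state |
|---|---|---|---|
| $q_0$ | $\square$ | $\#$ | carry |
| carry | $1$ | $\square$ | carry |
| carry | $\square$ | $1$ | copy |
| carry | $\#$ | $\#$ | last |
| copy | $\square$ or $1$ | the same letter | copy |
| copy | $\#$ | $\#$ | carry |
| last | $\square$ | $\square$ or $1$ | accept |

After its first step, this machine increments an $(N-1)$-bit counter once every $N$ steps, with $\square$ as the digit zero. Without faults, it reaches *last* after exactly $\ell=1+N2^{N-1}\ge2^N$ steps, and then reads $\square$.

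Now replace each of *carry*, *copy* and *last* by two copies with the same leaving transitions. Replace each transition into one of these states by two transitions, one into each copy. Make the copies of *last* existential, *accept* accepting, and all other states universal.

A run is a complete binary tree of height $\ell$, followed by an independent choice between two transitions at each leaf. So there are $2^{2^\ell}\ge\exp_4(n)$ runs. There is no fault-free path of length $\ell+2$. Only $N$ depends on $n$, so Proposition 3(a) and (c) give the required TBoxes. ∎

## 7 Conclusion and Future Work

Adding inverse roles to EL raises both the complexity of uniform interpolant existence and the worst-case size of uniform interpolants by exactly one exponential.

Our proofs do not cover role inclusions or functional roles. With these features, a generated node can be tied to its parent by several roles or identified with an existing node, so Lemma 1 would need a replacement. Two quantitative questions also remain. Our interpolant has premises of doubly exponential depth and conclusions of triply exponential depth, and we do not know whether the latter is necessary. Our size bounds count symbols, and we have not determined how much can be saved by sharing subconcepts.

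## A Proof of Lemma 1

For a node $x$ of $\mathcal I_C$, let $\tau(x)$ be the set of names derivable at $x$ by (R1)–(R3). It is a type by (R2). Let $C_x$ be the concept obtained by rooting $\mathcal I_C$ at $x$. The rules are sound, so $\mathcal T\models C_x\sqsubseteq\tau(x)$.

**(a)** One direction is soundness. If some $\tau(x)$ contains $\bot$, then (R3) carries $\bot$ to the root and (R2) derives all names there, so the other direction holds too.

Otherwise we construct an interpretation $\mathcal J$. Label each node $x$ of $\mathcal I_C$ by $\tau(x)$. Then, recursively, give each node labelled $t$ a new $\rho$-child labelled $t'$, for every role $\rho$ over the role names of $\mathcal T$ and $\Sigma$ and every maximal type $t'$ with $t\to_\rho t'$. A type without $\bot$ is satisfiable in a model of $\mathcal T$, so no new label contains $\bot$.

We check that $\mathcal J\models\mathcal T$. Inclusions of the first two forms hold because labels are types. Inclusions $A\sqsubseteq\exists\rho.B$ hold by construction. An inclusion $\exists\rho.A\sqsubseteq B$ is respected along old edges by (R3). For a new edge $t\to_\rho t'$ there are two directions.

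- If $A\in t'$ and $\exists\rho.A\sqsubseteq B$ is in $\mathcal T$, then $\mathcal T\models t\sqsubseteq B$. So $B\in t$.
- If $A\in t$ and $\exists\rho^-.A\sqsubseteq B$ is in $\mathcal T$, then $\mathcal T\models t\sqsubseteq\exists\rho.(t'\sqcap B)$. So $B\in t'$ by maximality.

The root of $\mathcal J$ satisfies $C$. Hence $\mathcal T\models C\sqsubseteq A$ implies that $A$ is derivable at the root.

**(b)** Fix a derivation of all derivable names in $\mathcal I_C$. For each node $x$ and each name derived at $x$ by (R3) from a child, mark that child. Delete all unmarked children with their subtrees. Every fact at a surviving node keeps its premises. So the resulting concept $C'$ has at most $n$ children per node and satisfies $\mathcal T\models C'\sqsubseteq t$. Then $C'\sqsubseteq U_t^k$ is in $\Gamma_{\ell,k}$, and $C$ implies $C'$.

**(c)** If $\bot$ is derivable at the root, then $\Gamma_{2k,k+1}$ entails $C\sqsubseteq U_{\mathcal N}^{k+1}$ by (b). This concept has $\bot$ as a conjunct, so we are done.

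Otherwise the root of $\mathcal J$ satisfies $D$. It already does so in the part $\mathcal J'$ consisting of the old nodes and the new nodes that are reached from an old node by at most $k$ edges with roles over $\Sigma$.

Let $\mathcal I\models\Gamma_{2k,k+1}$, and let $g:\mathcal I_C\to\mathcal I$ be a homomorphism. Each $C_x$ has depth at most $2k$, so $g(x)$ satisfies $U_{\tau(x)}^{k+1}$ by (b). By the definition of these concepts, $g$ extends to a map $\mathcal J'\to\mathcal I$ preserving all symbols of $\Sigma$. Hence the image of the root satisfies $D$. ∎

## B Proof of Proposition 2

Fix an alternating Turing machine that accepts a 2EXP-hard language in exponential space [4]. We may assume that each universal configuration has a successor. Given an input, choose $N$ larger than the space bound by a suitable constant. It has polynomially many bits.

Along a fault-free path of a ring machine, the last $N$ written letters form a queue, which is initially blank. We store in this queue an end marker and the tape of the Turing machine, with the scanned cell marked. The first sweep writes the initial configuration, using states that spell out the input.

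Each later sweep copies the configuration and performs one step of the Turing machine, whose state is kept in the finite control. The ring machine delays its output by one cell, also kept in the control, so that it can move the head mark in either direction. On reading the marked cell it branches existentially or universally, as the Turing machine does. All other steps are deterministic, and it accepts when the Turing machine does. This ring machine has polynomial size, and it has a run iff the input is accepted.

Finally, add a new existential initial state $q$ with transitions $(q,\square,\square,q)$ and $(q,\square,\square,q_0)$. These leave the queue blank. Every old run now gives infinitely many runs, and there are no others. ∎

## C Proof of Lemma 7

We extend $\mathcal I$ to a model $\mathcal J$ of $\mathcal T$. For each letter $a$ and each $v\in\mathsf{Ch}_a^{\mathcal I}$, add a fresh $r$-path

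$$y_{2N}\to\cdots\to y_1\to v.$$

Put $y_j$ into $\mathsf{Cnt}_a$, and give it exactly the $B$-names and $G$-names describing the number $2N-j$. Put $y_2,\ldots,y_{2N}$ into $H$, and $y_{2N}$ into $F_a$. New elements receive no other names from $\Sigma$, and old elements receive no counter names. All counter inclusions hold, and $v$ satisfies $K_a$.

Let $h:\mathcal J\to\mathcal I$ fix the old elements and send each new path to a path witnessing $v\in\mathsf{Ch}_a^{\mathcal I}$. Then $h$ preserves all symbols of $\Sigma$. Interpret $X_q$ as the set $V_q^\infty$ of $\mathcal I$, and put

$$R_q^{\mathcal J}=h^{-1}\Big(\bigcup\{C_\theta^{\mathcal I}:\theta\text{ is a candidate from }q\}\Big).$$

No new element is in $Z$ or $W$, so (T1) and (T2) hold. If an element satisfies the premise of (T3), then its image under $h$ satisfies $C_\theta$ for some candidate $\theta$ from $q$. So (T3) holds. An element satisfying the premise of (T4) is in $\mathsf{Init}$, hence old, and is a trigger of $\mathcal I$. So (T4) holds by assumption. Finally, (T5) holds by the equations for $V_q^\infty$ and the added paths.

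Now let $C\sqsubseteq D$ be in $\mathrm{Con}_\Sigma(\mathcal T)$, and let $v\in C^{\mathcal I}$. Then $v\in C^{\mathcal J}$, so $v\in D^{\mathcal J}$. Applying $h$ gives $v\in D^{\mathcal I}$. ∎
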